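\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ha}{\hat a}
\newcommand{\hb}{\hat b}
\newcommand{\hN}{\hat N}
\newcommand{\hM}{\hat M}
\newcommand{\hV}{\hat V}
\newcommand{\hS}{\hat S}
\newcommand{\hX}{\hat X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\nth}{n_{\rm th}}

\begin{document}
\title{Quantum optomechanics beyond weak driving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Controlled analytical results for the nonlinear optomechanical master equation have been limited to undriven or weakly driven cavities. We treat the equation at arbitrary drive, coupling and temperature. The observables are given by a series that converges for every drive, with a remainder bound independent of the coupling. We prove that every initial state relaxes to one steady state, static in the frame of the laser, and we give an explicit relaxation rate. The rate is exponentially small in the drive power, and a bistable example shows that the exponent is optimal up to a logarithm. Steady-state observables are analytic in the drive and can be recovered at any drive from their weak-drive coefficients. The photon number is dominated by the Poisson distribution of a resonant empty cavity. These results exclude the persistent oscillation and the resonant photon-number enhancement reported earlier for this model.
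\end{abstract}
\maketitle

\section{Introduction}

Radiation pressure makes optomechanical systems (OMS) a testing ground for quantum mechanics with massive objects \cite{review}. Mechanical oscillators have been cooled to their ground states \cite{teufel,chan}, and in cold-atom realizations the force of a single photon is already significant \cite{murch,brennecke}. Once the single-photon coupling is comparable to the cavity linewidth, the cubic interaction must be kept in full.

Parts of this nonlinear problem are well understood. Without a drive it is solvable, both for a closed system \cite{mancini,bose} and with damping \cite{torres,qvarfort}. Rabl \cite{rabl} and Nunnenkamp, B\o rkje and Girvin \cite{nbg} obtained cavity observables to all orders in the coupling and to leading order in the drive. Stronger drives have been studied numerically or semiclassically \cite{ludwig,kronwald,lorch}. General criteria for stationary states and for convergence to them \cite{frigerio,fagnola} supply no rate. Quantitative results exist for engineered multiphoton loss \cite{azouit} and for weak perturbations of rapidly mixing dynamics \cite{gondolf,kuo}. To our knowledge, none covers an OMS driven into its nonlinear regime.

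The difficulty can be seen from the Hamiltonian in the frame of the laser ($\hbar=1$),
\begin{equation}
\hat H=\hat H_0+i\cE(\ha^\dagger-\ha),\qquad
\hat H_0=\Delta\hN+\omega\hM-g\hN(\hb+\hb^\dagger).
\label{H}
\end{equation}
Here $\hN=\ha^\dagger\ha$ and $\hM=\hb^\dagger\hb$ count photons and phonons, $\Delta$ is the cavity frequency minus the laser frequency, $\omega$ is the mechanical frequency, $g$ is the coupling and $\cE$ is the drive. The undriven solutions rest on $[\hat H_0,\hN]=0$, which the drive destroys. The error of an expansion in $\cE$ grows with time, so the expansion alone cannot decide the long-time behavior. He \cite{he} addressed the weakly driven problem by factorizing the system-reservoir evolution and neglecting certain terms. That work concluded that at strong coupling the steady state oscillates periodically, and that the coupling can raise the resonant photon number more than threefold.

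In this work we drop the restriction to weak drive and bound every error. We first write the observables as a convergent series, Eq.~(\ref{series}). We then decompose the evolution so as to isolate a branch in which the system forgets its initial state. This gives our main result, the relaxation bound (\ref{main}), valid for all parameters including those of bistability and self-oscillation. Together the two results determine the observables with a time-uniform error, and they show that the two conclusions just quoted do not hold. The influence functional \cite{fv}, displaced quantum jumps \cite{carmichael} and the weighted-norm proof of Harris's theorem \cite{hm} are existing tools. The new ingredients are the photon-number comparison (\ref{compare}), the decomposition (\ref{branch}), and their use to obtain a rate that is nonperturbative in both drive and coupling.

\section{Master equation and exact observables}

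We consider the master equation of Refs.~\cite{nbg,he},
\begin{equation}
\dot\rho=-i[\hat H,\rho]+\kappa\cD[\ha]\rho+\cD_m\rho\equiv\cL\rho,\qquad
\cD_m=\gamma(\nth+1)\cD[\hb]+\gamma\nth\cD[\hb^\dagger],
\label{master}
\end{equation}
where $\cD[\hat c]\rho=\hat c\rho\hat c^\dagger-\frac12\{\hat c^\dagger\hat c,\rho\}$. We assume only $\kappa,\gamma>0$ and $\nth\ge0$. The drive $\cE(t)$ is real and piecewise continuous with $|\cE(t)|\le E$. By a continuous-wave drive we mean $\cE=E$. It is convenient to define
\begin{equation}
\lambda=E^2/\kappa,\qquad n_0=4E^2/\kappa^2,
\end{equation}
the incident photon flux and the photon number of a resonant empty cavity. The propagator $\Phi(t,s)$ of Eq.~(\ref{master}) is constructed in Appendix~A, which also justifies the manipulations with unbounded operators. We write $\rho_0=|0\rangle\langle0|\otimes\rho_{\rm th}$ for the cavity vacuum times the mechanical thermal state.

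\subsection{Expansion in photon lines}

Take a continuous-wave drive and the initial state $\rho_0$. All observables follow from the expectation values of
\begin{equation}
\hat O=\ha^{\dagger p}\ha^{q}\hat D(\xi),\qquad \hat D(\xi)=e^{\xi\hb^\dagger-\xi^*\hb}.
\end{equation}
Let $\mu_c=\kappa/2+i\Delta$ and $\mu_m=\gamma/2+i\omega$. A \emph{segment} is an interval $[s,u]\subset[0,t]$ during which one photon is present on the ket side or on the bra side of $\rho$. A ket segment has the weight $dw=Ee^{-\mu_c(u-s)}ds$. A bra segment has the conjugate weight $dw^*$, with its own starting time. A \emph{line} is one of four objects, with weight
\begin{equation}
d\nu=\begin{cases}
\kappa\,du\,dw\,dw^* & \text{a ket and a bra segment with a common end } u<t,\\
-E\,du\,dw & \text{a ket segment ending at } u<t,\\
-E\,du\,dw^* & \text{a bra segment ending at } u<t,\\
dw\,dw^* & \text{a ket and a bra segment, both ending at } t.
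\end{cases}
\label{lines}
\end{equation}
Appendix~B shows that
\begin{equation}
\av{\hat O}_t=\sum_{j=0}^\infty\frac1{j!}\int(dw)^q(dw^*)^p(d\nu)^j\,\cF .
\label{series}
\end{equation}
The integral runs over $j$ lines and over $q$ further ket segments and $p$ further bra segments that end at $t$. If $n_L(u)$ and $n_R(u)$ count the ket and bra segments containing $u$, then
\begin{align}
\cF&=\exp\Big\{-(\nth+\tfrac12)\Big[|\zeta(0)|^2+\gamma\int_0^t|\zeta|^2du\Big]-ig\int_0^t(n_L+n_R)\re\zeta\,du\Big\},\label{F}\\
\zeta(u)&=\xi e^{-\mu_m^*(t-u)}+ig\int_u^te^{-\mu_m^*(u'-u)}[n_L(u')-n_R(u')]\,du'.\label{zeta}
\end{align}

The coupling and the temperature enter only through $\cF$, and $|\cF|\le1$. Moreover $\int|dw|\le\sqrt{n_0}$, so that $\int|d\nu|\le\Lambda\equiv n_0+8\lambda t$. The $j$th term is therefore at most $n_0^{(p+q)/2}\Lambda^j/j!$ in modulus. The series converges for every drive, and for $J\ge\Lambda$ the terms with $j\ge J$ contribute at most
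\begin{equation}
n_0^{(p+q)/2}(e\Lambda/J)^J .
\label{remainder}
\end{equation}
This bound grows with $t$. Section~\ref{long} removes that defect.

\subsection{Comparison with a classical process}

Let $f$ be a function of $\hN$ and put $h=f(\hN+1)-f(\hN)$. Since $\hat H_0$ commutes with $\hN$, the adjoint generator gives
\begin{equation}
\cL^\dagger f=\cE(\ha^\dagger h+h\ha)-\kappa\ha^\dagger h\ha
=\frac{2\cE^2}{\kappa}h-\frac\kappa2\ha^\dagger h\ha-\frac\kappa2\Big(\ha-\frac{2\cE}\kappa\Big)^{\!\dagger}h\Big(\ha-\frac{2\cE}\kappa\Big).
\end{equation}
For nondecreasing $f$ the last term is nonpositive, and hence
\begin{equation}
\cL^\dagger f\le\cQ f\equiv2\lambda[f(\hN+1)-f(\hN)]-\frac\kappa2\hN[f(\hN)-f(\hN-1)].
\label{compare}
\end{equation}
The inequality is reversed for nonincreasing $f$.

Now $\cQ$ generates a classical process in which particles arrive at the rate $2\lambda$ and each leaves at the rate $\kappa/2$. Its population $X_t$ consists of the initial particles, each surviving with probability $e^{-\kappa t/2}$, and an independent Poisson number of mean $n_0(1-e^{-\kappa t/2})$. In particular $f_u=e^{(t-u)\cQ}f$ is nondecreasing whenever $f$ is. Equation~(\ref{compare}) then shows that $\Tr[f_u(\hN)\rho(u)]$ cannot increase with $u$. Thus, if $X_0$ has the initial photon distribution,
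\begin{equation}
\av{f(\hN)}_t\le\mathbb E f(X_t)
\label{poisson}
\end{equation}
for all nondecreasing $f\ge0$ of at most polynomial growth. For the photon-number probabilities $P_n$, the indicator function of $n\ge1$ gives
\begin{equation}
P_0(t)\ge e^{-n_0}\big(1-e^{-\kappa t/2}\av{\hN}_0\big).
\label{vacuum}
\end{equation}
Whatever the mirror does, the cavity is eventually empty with probability close to $e^{-n_0}$ or larger.

\section{Decomposition of cavity-reservoir evolution}

We next separate out a part of the evolution in which the cavity stays almost empty long enough for the mirror to thermalize. Fix a final time $\tau$ and define
\begin{equation}
z(u)=e^{-\kappa(\tau-u)},\qquad \hat C(u)=\sqrt\kappa\,\ha-(1-z)\cE/\sqrt\kappa .
\end{equation}
Expanding $\hat C\rho\hat C^\dagger$ verifies the identity
\begin{align}
\cL\rho&=\hat C\rho\hat C^\dagger-\frac{(1-z)^2\cE^2}{\kappa}\rho+\cL'\rho,\label{split}\\
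\cL'\rho&=-i[\hat H_0,\rho]+\cD_m\rho+\hat G\rho+\rho\hat G^\dagger,\qquad
\hat G=-\frac\kappa2\hN+\cE(\ha^\dagger-z\ha).
\end{align}
Every term of the Dyson expansion in $\hat C\rho\hat C^\dagger$ is completely positive. Keeping only the zeroth term therefore gives a lower bound in the operator order. This term describes a record with no counts, after the output field has been mixed with a suitably shaped local oscillator.

The shape is chosen so that this term can be normalized exactly. Let $\dot{\hX}=\cL'\hX$ and $\hat Y=z^{\hN/2}\hX z^{\hN/2}$. The derivative of $z^{\hN/2}$ cancels the term $-\kappa\hN/2$ in $\hat G$, and $z^{\hN/2}(\ha^\dagger-z\ha)z^{-\hN/2}=\sqrt z(\ha^\dagger-\ha)$. Hence
\begin{equation}
\dot{\hat Y}=-i\big[\hat H_0+i\sqrt z\,\cE(\ha^\dagger-\ha),\hat Y\big]+\cD_m\hat Y .
\label{lossless}
\end{equation}
This is the master equation of an OMS with a \emph{lossless} cavity and an exponentially rising drive. Its propagator $\Psi$ preserves the trace. Since $z(\tau)=1$, we obtain for all $s\le\tau$ and $\rho\ge0$
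\begin{equation}
\Phi(\tau,s)\rho\ \ge\ e^{-\lambda(\tau-s)}\,\Psi(\tau,s)\big[z(s)^{\hN/2}\rho\,z(s)^{\hN/2}\big].
\label{branch}
\end{equation}
The factors $z(s)^{\hN/2}$ nearly project the cavity onto its vacuum. Under $\Psi$ the drive is negligible until shortly before $\tau$, and the mirror relaxes freely in the meantime.

To make this quantitative we introduce
\begin{gather}
k=\lfloor n_0\rfloor+1,\qquad r=\min(\kappa,\gamma),\qquad B=4\nth+3+8g^2/\gamma^2,\nonumber\\
R=128Bk^3\,\frac{\kappa+\gamma}{r},\qquad \tau=\frac{6\ln R}{r},\qquad \epsilon=\frac12e^{-n_0-\lambda\tau}.
\label{constants}
\end{gather}
Note that $R\ge256Bk^3\ge768k^3$. With $F_j(x)=(x+1)\cdots(x+j)$, we measure the excitation of the system by
\begin{equation}
\hV=F_k(\hM)+A\,F_{2k}(\hN),\qquad A=(1+\gamma/\kappa)(Bk)^k,\qquad v=R^k .
\end{equation}
Appendix~A shows that
\begin{equation}
\av{\hV}_t\le e^{-krt/4}\av{\hV}_0+(1-e^{-krt/4})\,v .
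\label{drift}
\end{equation}
Appendix~C combines Eqs.~(\ref{vacuum}), (\ref{branch}) and (\ref{drift}) into the following reset property. \emph{There is a state $\Omega$ such that, for every state $\rho$ with $\av{\hV}\le4v$, some state $\rho'$ satisfies}
\begin{equation}
\Phi(\tau,0)\rho\ge\epsilon\rho',\qquad \|\rho'-\Omega\|_1\le\tfrac19 .
\label{reset}
\end{equation}
Here $\|\cdot\|_1$ is the trace norm. A fraction $\epsilon$ of any moderately excited state thus ends up near one common state.

\section{Long-time dynamics and photon statistics}
\label{long}

\subsection{Weak drive limit}

The term $j=0$ of Eq.~(\ref{series}) gives (see Appendix~B)
\begin{align}
&\Big|\av{\ha}_t-E\int_0^te^{-\mu_cu-g^2\varphi(u)}du\Big|\le\sqrt{n_0}\,(e^\Lambda-1),\label{weak}\\
&\varphi(u)=\int_0^u(u-y)\big[(\nth+1)e^{-\mu_my}+\nth e^{-\mu_m^*y}\big]dy .
\end{align}
For $\gamma\to0$ and $t\to\infty$ the integral reproduces the known sideband spectrum \cite{rabl,nbg}. Because $\re\varphi\ge0$, it approaches a constant at least as fast as $e^{-\kappa t/2}$. For the drive $E/\kappa=0.01$ used in Ref.~\cite{he}, Eq.~(\ref{weak}) keeps $\av{\ha}_t$ within $0.034\sqrt{n_0}$ of that constant throughout $20\le\kappa t\le40$, for every $g$. Later times require the next result.

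\subsection{Relaxation at arbitrary drive}

Iterating the reset (\ref{reset}) leads to our main result, proved in Appendix~D. \emph{For any two states $\rho_1,\rho_2$ and all $t\ge0$,}
\begin{equation}
\|\Phi(t,0)(\rho_1-\rho_2)\|_1\le3e^{-\Gamma t}+2\Big(\av{\hN+\hM}_1^{1/2}+\av{\hN+\hM}_2^{1/2}\Big)e^{-rt/32},
\label{main}
\end{equation}
\emph{where}
\begin{equation}
\Gamma=\frac{e^{-n_0-\lambda\tau}}{120\,\tau}=\frac{r\,e^{-n_0}R^{-6\lambda/r}}{720\ln R}.
\label{rate}
\end{equation}
\emph{For a constant drive, Eq.~(\ref{master}) has exactly one stationary density operator $\rho_s$. Every initial state converges to it in trace norm, and}
\begin{equation}
\|\Phi(t,0)\rho_0-\rho_s\|_1\le3e^{-2\Gamma t}.
\label{main0}
\end{equation}

The rate does not depend on $\Delta$ or $\omega$. When $n_0+\lambda\tau\le1$ it is at least $r/(720e\ln R)$, so the coupling and the temperature then cost only a logarithm. Equation~(\ref{main}) also covers pulsed and modulated drives.

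It follows that the density operator has no persistent oscillation in the frame of the laser. The interaction picture of Ref.~\cite{he} differs from this frame by the rotation $e^{i(\Delta\hN+\omega\hM)t}$, which leaves $\hN$ unchanged. The periodic steady photon number found there is therefore not a property of Eq.~(\ref{master}). Self-oscillation can still appear in individual measurement records, but its phase is lost in the ensemble.

\subsection{Slow relaxation in the bistable regime}

At fixed $\kappa$, $\gamma$, $\nth$ and bounded $g$, Eq.~(\ref{rate}) gives $\ln(r/\Gamma)=O(n_0\ln n_0)$ for large $n_0$. Exponentially slow switching is familiar from bistable Kerr oscillators \cite{dykman,noachtar}, so an exponential dependence is to be expected. To prove that it is necessary here, fix $\nth$ and take
\begin{equation}
\kappa=\gamma=2\omega,\qquad \Delta=\tfrac52\omega,\qquad g=\omega/\sqrt K,\qquad E^2=\tfrac52K\omega^2,
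\label{family}
\end{equation}
for which $n_0=5K/2$. Appendix~E constructs two initial states with $\av{\hN+\hM}=O(K)$ and a constant $c_0>0$ such that, as $K\to\infty$,
\begin{equation}
\|\Phi(t,0)(\rho_1-\rho_2)\|_1\ge2-o(1)\qquad\text{for all }\omega t\le e^{c_0K}.
\label{slow}
\end{equation}
The best possible rate $\Gamma_{\rm opt}$ in Eq.~(\ref{main}) therefore obeys, for large $K$,
\begin{equation}
c_0K\le\ln(\omega/\Gamma_{\rm opt})\le CK\ln K .
\end{equation}
The dependence of the exponent in Eq.~(\ref{rate}) on the drive power can thus be improved by at most a logarithmic factor.

\subsection{Steady-state observables and cavity photon number}

We return to a continuous-wave drive and the initial state $\rho_0$. Let $m=\mathbb E(X+p+q)^{p+q}$, with $X$ a Poisson variable of mean $n_0$. Equations~(\ref{poisson}) and (\ref{main0}) imply
\begin{equation}
|\av{\hat O}_t-\av{\hat O}_s|\le2\sqrt{3m}\,e^{-\Gamma t};
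\label{obs}
\end{equation}
see Appendix~F. For an accuracy $\eta$, the series (\ref{series}) is therefore needed only up to a time of order $\Gamma^{-1}\ln(1/\eta)$, and its value at that time serves for all later times. By Eq.~(\ref{remainder}), $O(\ln(1/\eta))$ terms then suffice uniformly in time, with a prefactor that depends on the system parameters.

The time can also be eliminated. Write the $j$th term of Eq.~(\ref{series}) as $c_j(t)E^{p+q+2j}$. Appendix~F shows that the limits $c_j=\lim_{t\to\infty}c_j(t)$ exist, and that $\av{\hat O}_s$ is analytic in $E$ on the whole real axis. Its Taylor series $\sum_jc_jE^{p+q+2j}$ has a nonzero radius of convergence, and for \emph{every} $E$
\begin{equation}
\av{\hat O}_s=\lim_{\delta\to0^+}\sum_{j=0}^\infty\frac{c_j\,E^{p+q+2j}}{(\delta j)!},
\label{ML}
\end{equation}
where the factorial is defined by the gamma function. The weak-drive coefficients hence determine the steady state even in the bistable and self-oscillating regimes. At finite parameters the transitions between these regimes are smooth crossovers.

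Finally, we apply Eq.~(\ref{compare}) in the steady state to the indicator function of $\hN>n$. The left side has zero mean, so
\begin{equation}
(n+1)P_{n+1}\le n_0P_n,\qquad
\av{\ha^{\dagger j+1}\ha^{j+1}}_s\le n_0\av{\ha^{\dagger j}\ha^{j}}_s .
\label{ratio}
\end{equation}
The second inequality follows from the first on multiplying by $n(n-1)\cdots(n-j+1)$ and summing. Both are equalities for $g=\Delta=0$. For $j=1$ we obtain the limit $g^{(2)}(0)\le n_0/\av{\hN}_s$ on photon bunching. The case $j=0$ is the elementary bound $\av{\hN}\le n_0$, which by Eq.~(\ref{poisson}) holds at all times for an initially empty cavity. No coupling can raise the photon number above that of the resonant empty cavity. This excludes the threefold resonant enhancement of Ref.~\cite{he}, and agrees with the suppression found in Refs.~\cite{rabl,nbg}.

\section{Conclusion}

We have determined the observables of a driven, damped OMS with controlled errors at all drives, couplings, temperatures and times. The system always relaxes to a unique static state, at an explicit rate whose exponent is nearly optimal in the drive power. That state depends analytically on the drive, and its photon statistics obey sharp bounds that do not involve the coupling.

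The numerical constants are conservative. At strong drive the series needs many terms, so we do not claim an efficient algorithm there. The results concern the standard master equation (\ref{master}) with $\gamma>0$, and do not address dressed-state or non-Markovian dissipators. The relations (\ref{compare}) and (\ref{branch}) use only that the undriven interaction conserves photon number, so they apply equally to Kerr cavities and to quadratic optomechanical coupling.

\section*{APPENDIX}
\setcounter{subsection}{0}

\subsection{Photon Cutoff and Excitation Bound}
\renewcommand{\theequation}{A-\arabic{equation}}\setcounter{equation}{0}

In the drive term we replace $\ha$ by its compression to the subspace $\hN\le N_c$, which is then invariant. On each of the finitely many blocks $\langle n|\rho|n'\rangle$, the terms $\hat H_0$ and $\cD_m$ generate a Gaussian mechanical evolution. The remaining terms are bounded and act only on the block indices. The evolution is therefore completely positive and trace preserving, and finite phonon moments stay finite.

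The relations (\ref{compare})--(\ref{branch}) hold on this subspace with the compressed $\ha$. For $N_c'>N_c$, the two generators differ on it only by $\cE\sqrt{N_c+1}\,|N_c+1\rangle\langle N_c|\rho$ and its adjoint. Duhamel's formula and the Cauchy--Schwarz inequality give
\begin{equation}
\|\rho_{N_c'}(t)-\rho_{N_c}(t)\|_1\le2E\sqrt{N_c+1}\int_0^t\sqrt{P_{N_c}(u)}\,du ,
\end{equation}
where $P_{N_c}$ is evaluated in $\rho_{N_c}$. If the initial photon number is bounded, the right side decays faster than exponentially in $N_c$, by Eq.~(\ref{poisson}). The limit defines $\Phi$, which extends by continuity to all states and solves Eq.~(\ref{master}) element by element in the Fock basis.

The estimates in this appendix and in Appendices~C and D are derived at finite $N_c$, with constants independent of $N_c$. The resulting trace-norm bounds pass to the limit by continuity, and upper bounds on moments pass by Fatou's lemma. Truncating the initial state likewise extends Eq.~(\ref{drift}) to all states with finite $\av{\hV}$.

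To prove Eq.~(\ref{drift}), let $f(\hM)$ be nondecreasing and $h=f(\hM+1)-f(\hM)$. Then
\begin{equation}
\cL^\dagger f=-\gamma(\nth+1)\hb^\dagger h\hb+\gamma\nth(\hM+1)h+ig\hN(\hb^\dagger h-h\hb).
\end{equation}
Positivity of $(\hb-2ig\hN/\gamma)^\dagger h(\hb-2ig\hN/\gamma)$ bounds the last term by $\frac\gamma2\hb^\dagger h\hb+2g^2\hN^2h/\gamma$. For $f=F_k$ we have $h=kF_k/(\hM+1)$ and $\hb^\dagger h\hb=kF_k\hM/(\hM+k)$, so
\begin{equation}
\cL^\dagger F_k(\hM)\le\frac{k\gamma}4F_k(\hM)\Big[-2+\frac{(4\nth+2)k+8g^2\hN^2/\gamma^2}{\hM+1}\Big].
\end{equation}
Similarly, Eq.~(\ref{compare}) and $n_0\le k$ give
\begin{equation}
\cL^\dagger F_{2k}(\hN)\le k\kappa F_{2k}(\hN)\Big[\frac{n_0}{\hN+1}-\frac{\hN}{\hN+2k}\Big]\le\frac{k\kappa}2F_{2k}(\hN)\Big[-2+\frac{6k}{\hN+1}\Big].
\end{equation}
For $x\ge0$ and $c>0$ one has $F_j(x)[c/(x+1)-1]\le(c+j)^j$, since the left side is positive only when $x+1<c$. Also $(4\nth+3)k+8g^2\hN^2/\gamma^2\le Bk(\hN+1)^2$. Therefore
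\begin{equation}
\cL^\dagger F_k(\hM)\le\frac{k\gamma}4\big[-F_k(\hM)+(Bk)^kF_{2k}(\hN)\big],\qquad
\cL^\dagger F_{2k}(\hN)\le\frac{k\kappa}2\big[-F_{2k}(\hN)+(8k)^{2k}\big].
\end{equation}
Adding these with $\kappa A=(\kappa+\gamma)(Bk)^k$ yields
\begin{equation}
\cL^\dagger\hV\le-\frac{kr}4\hV+\frac k2(\kappa+\gamma)(64Bk^3)^k\le-\frac{kr}4(\hV-v),
\end{equation}
which integrates to Eq.~(\ref{drift}).

\subsection{Derivation of the Photon-line Series}
\renewcommand{\theequation}{B-\arabic{equation}}\setcounter{equation}{0}

We expand the evolution in the five terms $E\ha^\dagger\rho$, $E\rho\ha$, $-E\ha\rho$, $-E\rho\ha^\dagger$ and $\kappa\ha\rho\ha^\dagger$. We use the unnormalized basis $\ha^{\dagger n_L}|0\rangle\langle0|\ha^{n_R}$. Between insertions a basis element evolves with the exponent $-\mu_cn_L-\mu_c^*n_R$, which factorizes over the photons present.

The first two terms start a segment with coefficient $E$. The other three remove photons with the additional factors $n_L$, $n_R$ and $n_Ln_R$. These factors count the choices of the segments to be ended, and we obtain the first three kinds of line in Eq.~(\ref{lines}). The final cavity trace is
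\begin{equation}
\langle0|\ha^{n_R}\ha^{\dagger p}\ha^q\ha^{\dagger n_L}|0\rangle=\frac{n_L!\,n_R!}{(n_L-q)!}\,\delta_{n_L-q,\,n_R-p}.
\end{equation}
It counts the ways to assign $q$ ket segments and $p$ bra segments to the factors of $\hat O$ and to pair the rest. Those pairs are the fourth kind of line. The lines form an unordered set, which accounts for $1/j!$.

For a given history the mechanical operator $\sigma$ starts from $\rho_{\rm th}$ and obeys
\begin{equation}
\dot\sigma=\cL_m\sigma+ig(n_L\hat x\sigma-n_R\sigma\hat x),\qquad \cL_m=-i\omega[\hM,\cdot\,]+\cD_m,\qquad \hat x=\hb+\hb^\dagger .
\end{equation}
We need $\cF=\Tr[\hat D(\xi)\sigma(t)]$. For $\hat D=\hat D(\zeta(u))$ we have
\begin{align}
\partial_u\hat D&=\tfrac12\{\dot\zeta\hb^\dagger-\dot\zeta^*\hb,\hat D\},\nonumber\\
\cL_m^\dagger\hat D&=-\tfrac12\{\mu_m^*\zeta\hb^\dagger-\mu_m\zeta^*\hb,\hat D\}-\gamma(\nth+\tfrac12)|\zeta|^2\hat D,\\
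n_L\hat D\hat x-n_R\hat x\hat D&=\tfrac12(n_L-n_R)\{\hat x,\hat D\}-(n_L+n_R)(\re\zeta)\hat D .\nonumber
\end{align}
The anticommutators cancel in $\partial_u\Tr[\hat D\sigma]$ if $\dot\zeta=\mu_m^*\zeta-ig(n_L-n_R)$. With $\zeta(t)=\xi$ this is Eq.~(\ref{zeta}). Integrating the remaining scalar equation and using $\Tr[\hat D(\zeta)\rho_{\rm th}]=e^{-(\nth+1/2)|\zeta|^2}$ gives Eq.~(\ref{F}).

The cutoff merely omits the histories in which $n_L$ or $n_R$ exceeds $N_c$. Since the full series converges absolutely, dominated convergence removes it. The expectation value $\av{\hat O}_t$ converges with the cutoff by Eq.~(\ref{PS}) below.

The equation for $\zeta$ also implies
\begin{equation}
|\zeta(0)|^2+\gamma\int_0^t|\zeta|^2du=|\xi|^2+2g\int_0^t(n_L-n_R)\im\zeta\,du .
\end{equation}
For $\xi=0$ and a single ket segment $[t-u,t]$, one has $\zeta(t-y)=ig\int_0^ye^{-\mu_m^*y'}dy'$ for $y\le u$. Substitution gives $\cF=e^{-g^2\varphi(u)}$, and hence Eq.~(\ref{weak}).

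\subsection{Proof of the Reset Property}
\renewcommand{\theequation}{C-\arabic{equation}}\setcounter{equation}{0}

We first record that the free mechanical evolution satisfies, for any state $\sigma$,
\begin{equation}
\|e^{t\cL_m}\sigma-\rho_{\rm th}\|_1\le\pi e^{-\gamma t/2}\sqrt{(2\nth+1)\av{\hM}_\sigma+\nth}.
\label{therm}
\end{equation}
Up to a phase rotation, $e^{t\cL_m}\sigma$ is the state of a thermal mode $\hat c$ after it is mixed with $\hb$ by $e^{-i\theta\hat T}$. Here $\hat T=i(\hb^\dagger\hat c-\hat c^\dagger\hb)$ and $\sin\theta=e^{-\gamma t/2}$. This unitary moves $\sigma\otimes\rho_{\rm th}$ by at most $2\theta\av{\hat T^2}^{1/2}$ in trace norm. Equation~(\ref{therm}) follows from $\theta\le\frac\pi2\sin\theta$ and $\av{\hat T^2}=(2\nth+1)\av{\hM}_\sigma+\nth$.

Now put $\ell=\tau/6=(\ln R)/r$ and let $\av{\hV}_0\le4v$. By Eq.~(\ref{drift}), $\av{\hV}\le4v$ at all later times. Since $\hV\ge\hN^{2k}$, Jensen's inequality gives $\av{\hN}_0\le2\sqrt R$. For $u\ge3\ell/2$, Eq.~(\ref{vacuum}) then gives $P_0(u)\ge e^{-n_0}(1-2R^{-1/4})\ge e^{-n_0}/2$.

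Define
\begin{equation}
Z(u)=\Tr[z(u)^{\hN}\rho(u)],\qquad \tilde\rho(u)=z^{\hN/2}\rho(u)z^{\hN/2}/Z(u),\qquad \tilde n(u)=\Tr[\hN\tilde\rho(u)].
\end{equation}
Thus $e^{-n_0}/2\le Z\le1$ for $3\ell/2\le u\le\tau$. The function $z^{\hN}$ is nonincreasing, so the reversed form of Eq.~(\ref{compare}) applies:
\begin{equation}
\frac{d\ln Z}{du}\ge\kappa\tilde n+(1-z)\Big(\frac{\kappa\tilde n}{2z}-2\lambda\Big)\ge\frac\kappa2\Big(\frac{\tilde n}z-n_0\Big).
\end{equation}
We integrate this over $[3\ell/2,\,3\ell/2+2/\kappa]$, which lies in $[3\ell/2,2\ell]$. There $\ln Z$ increases by at most $n_0+\ln2$. Hence the interval contains a time $s$, which may depend on $\rho$, with
\begin{equation}
\tilde n(s)\le(2n_0+1)z(s)\le3kR^{-4}.
\label{few}
\end{equation}
At that time Jensen's inequality and $z^{\hN}\hM^k\le\hV$ give
\begin{equation}
\Tr[\hM\tilde\rho(s)]\le(4v/Z)^{1/k}\le(8e^{n_0})^{1/k}R\le8eR .
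\label{cond}
\end{equation}
The $k$th moment was put into $\hV$ for this step: conditioning on an event of probability $e^{-n_0}$ then costs only a constant factor.

By Eq.~(\ref{branch}), $\Phi(\tau,0)\rho\ge\epsilon\rho'$ with $\rho'=\Psi(\tau,s)\tilde\rho(s)$. We compare $\rho'$ with
\begin{equation}
\Omega=\Psi(\tau,5\ell)\rho_0
\end{equation}
in three steps, using that $\Psi$ contracts the trace norm.

(i) Project the cavity in $\tilde\rho(s)$ onto its vacuum and normalize, obtaining $|0\rangle\langle0|\otimes\sigma$. A projection that fails with probability $y$ changes a state by at most $2\sqrt y$ \cite{wilde}. By Eq.~(\ref{few}) the change is at most $2\sqrt{3k}/R^2<0.001$. Equations~(\ref{few}) and (\ref{cond}) also give $\av{\hM}_\sigma\le22R$.

(ii) Omit the drive in Eq.~(\ref{lossless}) on $[s,5\ell]$. The state is then $|0\rangle\langle0|\otimes e^{(u-s)\cL_m}\sigma$, and its commutator with $\ha^\dagger-\ha$ has trace norm at most $2$. By Duhamel's formula the error is at most
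\begin{equation}
2E\int_s^{5\ell}\sqrt{z(u)}\,du\le2\sqrt{n_0/R}<0.073 .
\end{equation}

(iii) Replace the mechanical state at the time $5\ell$ by $\rho_{\rm th}$. We have $5\ell-s\ge3\ell$ and $2\nth+1\le R/512$. By Eq.~(\ref{therm}) the error is at most $\pi\sqrt{23/(512R)}<0.025$.

The three errors sum to less than $1/9$, which proves Eq.~(\ref{reset}).

\subsection{Contraction in a Weighted Trace Norm}
\renewcommand{\theequation}{D-\arabic{equation}}\setcounter{equation}{0}

We adapt the argument of Hairer and Mattingly \cite{hm} to operators and to an approximate reset. Let
\begin{equation}
\hat W=1+\chi\hV,\qquad \chi=\frac{\epsilon}{14v},\qquad \|\hX\|_W=\|\hat W^{1/2}\hX\hat W^{1/2}\|_1\ge\|\hX\|_1 .
\end{equation}
We claim that $\Phi=\Phi(\tau,0)$ satisfies
\begin{equation}
\|\Phi\hX\|_W\le(1-\epsilon/30)\|\hX\|_W
\label{contract}
\end{equation}
for every traceless Hermitian $\hX$ of finite norm. Splitting $\hat W^{1/2}\hX\hat W^{1/2}$ into its positive and negative parts shows that $\hX=c(\rho_1-\rho_2)$, with states $\rho_i$ and $\|\hX\|_W=c(2+\chi U)$. Here $U=\Tr\hV(\rho_1+\rho_2)$, and we may take $c=1$. By Eq.~(\ref{drift}), the corresponding quantity after the evolution obeys $U'\le U/4+2v$.

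If $U\ge4v$, then $U'\le3U/4$. Since $\epsilon\le1/2$,
\begin{equation}
\frac{\|\Phi\hX\|_W}{\|\hX\|_W}\le\frac{2+3\chi U/4}{2+\chi U}\le1-\frac{\chi v}{2+4\chi v}\le1-\frac\epsilon{30}.
\end{equation}

If $U\le4v$, then $U'\le3v$ and Eq.~(\ref{reset}) applies to both states. Put $y=\epsilon\Tr\hV(\rho_1'+\rho_2')\le U'$. The operators $\Phi\rho_i-\epsilon\rho_i'$ are positive, so
\begin{equation}
\|\Phi\hX\|_W\le2-2\epsilon+\chi(U'-y)+\epsilon\|\rho_1'-\rho_2'\|_W .
\end{equation}
Write $\hat W^{1/2}=1+\hat Y$, where $\hat Y^2\le\chi\hV$. For any state, $\|\hat Y\rho\|_1\le(\Tr\hat Y^2\rho)^{1/2}$. Expanding the last norm into four terms gives
\begin{equation}
\epsilon\|\rho_1'-\rho_2'\|_W\le\tfrac29\epsilon+2\sqrt{2\epsilon\chi y}+\chi y\le\tfrac{11}9\epsilon+3\chi y .
\end{equation}
Thus $\|\Phi\hX\|_W\le2-\frac79\epsilon+9\chi v\le2(1-\epsilon/30)$, and $\|\hX\|_W\ge2$. This proves Eq.~(\ref{contract}).

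The same estimate holds on every interval of length $\tau$. For two states with $\av{\hV}\le2v$, iteration gives
\begin{equation}
\|\Phi(t,0)(\rho_1-\rho_2)\|_1\le(2+4\chi v)(1-\epsilon/30)^{\lfloor t/\tau\rfloor}\le3e^{-2\Gamma t}.
\label{good}
\end{equation}

For general states, project each onto $\hN+\hM\le L=e^{rt/16}$ and normalize. This changes a state by at most $2(\av{\hN+\hM}/L)^{1/2}$; if that number is $2$ or more, Eq.~(\ref{main}) is trivial. On this subspace $\hV\le2A(3kL)^{2k}\le vL^{2k}$. By Eq.~(\ref{drift}) the projected states have $\av{\hV}\le2v$ at the time $t/2$. Applying Eq.~(\ref{good}) to the remaining half of the interval proves Eq.~(\ref{main}).

For $\rho_0$ we have $\av{\hV}=k!(\nth+1)^k+A(2k)!\le v$, and this bound persists in time. For a constant drive, Eq.~(\ref{good}) applied to $\rho_0$ and $\Phi(s,0)\rho_0$ shows that $\Phi(t,0)\rho_0$ is Cauchy. Its limit $\rho_s$ is stationary, has $\av{\hV}\le v$ and satisfies Eq.~(\ref{main0}). By Eq.~(\ref{main}), every state of finite energy converges to $\rho_s$. Such states are dense and $\Phi$ is a contraction, so all states converge to $\rho_s$. In particular there is no other stationary state.

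\subsection{Lifetime of the Bistable States}
\renewcommand{\theequation}{E-\arabic{equation}}\setcounter{equation}{0}

Set $\omega=1$ in Eq.~(\ref{family}). The classical equations for $\alpha=a/\sqrt K$ and $\beta=b/\sqrt K$ are
\begin{equation}
\dot\alpha=-(1+\tfrac52i)\alpha+i(\beta+\beta^*)\alpha+\sqrt{5/2},\qquad \dot\beta=-(1+i)\beta+i|\alpha|^2 .
\end{equation}
At a fixed point $I=|\alpha|^2$ solves $I[1+(\frac52-I)^2]=\frac52$, so $I=\frac12$, $2$ or $\frac52$. The eigenvalues $s$ of the linearized equations satisfy
\begin{equation}
\big[y+(\tfrac52-I)^2\big](y+1)=4I(\tfrac52-I),\qquad y=(s+1)^2 .
\end{equation}
The roots are $y=0,-5$ for $I=\frac12$ and $y=0,-1$ for $I=\frac52$. Both points are therefore stable, with $\re s=-1$. Below, $c$ and $C$ denote positive constants independent of $K$.

Displace the operators to either point, $\ha=\sqrt K\alpha+\hat d$ and $\hb=\sqrt K\beta+\hat c$. The linear terms cancel, leaving
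\begin{equation}
\cL=\cL_2+iK^{-1/2}\big[\hat d^\dagger\hat d(\hat c+\hat c^\dagger),\,\cdot\,\big],
\end{equation}
where $\cL_2$ is quadratic, stable and independent of $K$. The Lyapunov equation for its drift matrix provides a positive definite quadratic form $\hS$ in the quadratures with $\cL_2^\dagger\hS\le-c\hS+C$. By Williamson's theorem \cite{williamson} we may write $\hS=q_1\hat e_1^\dagger\hat e_1+q_2\hat e_2^\dagger\hat e_2$ after dropping a constant, with $q_j>0$ and bosonic modes $\hat e_j$.

Conjugation by $e^{\vartheta\hS/2}$ only rescales the $\hat e_j$ and $\hat e_j^\dagger$. Hence, for $0<\vartheta\le1$,
\begin{equation}
e^{-\vartheta\hS/2}\,\cL^\dagger(e^{\vartheta\hS})\,e^{-\vartheta\hS/2}=\vartheta\cL_2^\dagger\hS+\vartheta^2\hat P_2+\vartheta K^{-1/2}\hat P_3 .
\end{equation}
Each $\hat P_j$ is a Hermitian polynomial of degree at most $j$ with uniformly bounded coefficients, so $\hat P_j\le C(\hS+1)^{j/2}$ as a quadratic form. Let $\Pi$ project onto $\hS\le\delta K$. If $\vartheta$ and $\delta$ are fixed and small, and $K$ is large, the last two terms are absorbed by the first on this subspace:
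\begin{equation}
\Pi\,\cL^\dagger(e^{\vartheta\hS})\,\Pi\le\vartheta(C-c\hS/2)e^{\vartheta\hS}\Pi\le(C'-e^{\vartheta\hS})\Pi .
\label{local}
\end{equation}

Let $\hX(t)$ solve the finite-dimensional equation $\dot{\hX}=\Pi(\cL\hX)\Pi$, starting from the ground state of $\hS$. It is positive and has trace at most one. The block $(1-\Pi)(\cL\hX)(1-\Pi)$ contains only jump terms and is positive. Therefore $\partial_t\Tr e^{\vartheta\hS}\hX\le\Tr[\hX\cL^\dagger(e^{\vartheta\hS})]$, and Eq.~(\ref{local}) gives $\Tr e^{\vartheta\hS}\hX(t)\le C$ for all $t$.

The operators in $\cL$ change $\hS$ by bounded amounts. Every term of $\cL\hX-\Pi(\cL\hX)\Pi$ thus contains, on one side of $\hX$, the projector $\Pi'$ onto $\delta K-C<\hS\le\delta K$. The other factors have a total norm $O(K)$, while $\|\Pi'\hX\|_1\le(\Tr\Pi'\hX)^{1/2}\le Ce^{-\vartheta\delta K/2}$. Duhamel's formula gives
\begin{equation}
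\|\Phi(t,0)\hX(0)-\hX(t)\|_1\le CKt\,e^{-\vartheta\delta K/2}.
\end{equation}
It applies in the limit $N_c\to\infty$ because $\hX$ is built from finitely many vectors that decay rapidly in the Fock basis.

Since $\Tr\hS\hX(t)\le C$, the cavity quadratures in $\hX(t)$ have bounded second moments about the fixed point. The two fixed points are a distance of order $\sqrt K$ apart. By Chebyshev's inequality, one quadrature measurement distinguishes the two solutions with error $O(1/K)$. This proves Eq.~(\ref{slow}) for any $c_0$ smaller than both values of $\vartheta\delta/2$.

\subsection{Dependence of Steady-state Observables on the Drive}
\renewcommand{\theequation}{F-\arabic{equation}}\setcounter{equation}{0}

For two states write $\rho-\sigma=\sqrt\rho(\sqrt\rho-\sqrt\sigma)+(\sqrt\rho-\sqrt\sigma)\sqrt\sigma$. The Cauchy--Schwarz inequality and the Powers--St\o rmer inequality $\|\sqrt\rho-\sqrt\sigma\|_2^2\le\|\rho-\sigma\|_1$ \cite{ps} give
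\begin{equation}
|\Tr\hat O(\rho-\sigma)|\le\Big(\av{\hat O^\dagger\hat O}_\rho^{1/2}+\av{\hat O\hat O^\dagger}_\sigma^{1/2}\Big)\|\rho-\sigma\|_1^{1/2}.
\label{PS}
\end{equation}
Both $\hat O^\dagger\hat O$ and $\hat O\hat O^\dagger$ are at most $(\hN+p+q)^{p+q}$. By Eq.~(\ref{poisson}) their expectation values are at most $m$, and Eq.~(\ref{obs}) follows.

Fix $E$, with its associated $\lambda$ and $\Gamma$. Let $f_t(x)$ be the series (\ref{series}) for a constant drive $x$. It is an entire function, with
\begin{equation}
|f_t(x)|\le(2|x|/\kappa)^{p+q}\exp\big(4|x|^2/\kappa^2+8|x|^2t/\kappa\big).
\end{equation}
Consider $h=f_{t'}-f_t$ for $t\le t'\le t+1/\kappa$, and substitute $x=E\cos(\theta+iy)$. On the line $y=0$ the drive is real with $|x|\le E$, so Eq.~(\ref{obs}) gives $|h|\le Ce^{-\Gamma t}$. On the line $y=1$ we have $|x|\le E\cosh1$, so $|h|\le Ce^{20\lambda t}$. Hadamard's three-lines theorem then yields
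\begin{equation}
|h|\le C\exp\{-[(1-y)\Gamma-20\lambda y]\,t\},\qquad 0\le y\le1 .
\end{equation}
Summing over successive time intervals, we find that $f_t$ converges as $t\to\infty$, locally uniformly inside the ellipse $y<\Gamma/(\Gamma+20\lambda)$. This ellipse surrounds $[-E,E]$. The limit is therefore analytic there, and the Taylor coefficients $c_j(t)$ converge.

Since $E$ was arbitrary, $\phi(w)=\sum_jc_jw^j$ has a nonzero radius of convergence and continues analytically along the whole positive axis, with $\av{\hat O}_s=E^{p+q}\phi(E^2)$. Mittag-Leffler's summation theorem \cite{hardy} states that $\sum_jc_jw^j/(\delta j)!\to\phi(w)$ as $\delta\to0^+$ whenever $\phi$ continues analytically along the segment $[0,w]$. This proves Eq.~(\ref{ML}).

\end{document}
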